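\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cI}{{\mathcal I}}
\DeclareMathOperator{\facet}{facet}
\DeclareMathOperator{\Sym}{Sym}

\title{The group of invariance of hierarchical models with arbitrary numbers of levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the group of invariance of the toric ideal of every
hierarchical model of contingency tables. Sei, Aoki and Takemura showed
that this group is a wreath product indexed by a poset when the maximal
marginal tables have distinct sizes and at most one factor has two levels.
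We remove both assumptions. Once pseudofactors are merged, the group is
always generated by permutations of factors and levels that are applied
inside a single slice of the table. We say exactly which of these occur,
and we give a unique factorization of the elements of the group and a
closed formula for its order. This yields the exact range of validity of
the theorem of Sei, Aoki and Takemura and of the extension that they
conjectured. We also show that the toric ideal, given up to a permutation
of the indeterminates, determines the simplicial complex and the numbers
of levels of the merged model.
\end{abstract}

\noindent {\it Math Subject Classification (2020):} 62H17, 62R01, 05E18, 20B25.

\section{Introduction}

Markov bases, introduced by Diaconis and Sturmfels \cite{DS}, connect
exact tests for contingency tables with generating sets of toric ideals.
They are usually very large, and symmetry allows them to be stored and
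sampled orbit by orbit \cite{AT-invariant}. The largest group available
for this purpose is the \emph{group of invariance} of Aoki and Takemura
\cite{AT-largest}, which consists of all permutations of the cells that
preserve the model.

For hierarchical models the basic result is due to Sei, Aoki and Takemura
\cite{SAT}. They proved that the group of invariance is a wreath product
$W$ indexed by a poset, under two assumptions: the marginal tables of the
facets have pairwise distinct sizes, and at most one factor has two
levels. They conjectured that, under mild regularity conditions, it is
enough in general to add to $W$ permutations of factors with equal numbers
of levels.

Outside these assumptions the results known to us concern particular
families. The model with all interactions of at most $t$ factors
corresponds to orthogonal arrays of strength $t$. Arquette and Bulutoglu
\cite{AB} found its group for two-level factors and $t\le 2$, and left the
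general case as a conjecture. Geyer, Bulutoglu and Ryan \cite{GBR} computed
further cases. Binary graph models correspond to cut polytopes of
suspensions of graphs \cite{SS}. Symmetries of cut polytopes were determined
for complete graphs in \cite{DGL} and studied for other graphs in
\cite{FL,DD}.

In this paper we determine the group for every simplicial complex and all
numbers of levels. Theorem~\ref{thm:main} gives generators.
Theorem~\ref{thm:order} gives a unique factorization and the order.
Theorem~\ref{thm:iso} decides when two hierarchical models differ only by
a bijection of the cells.

A small example shows what has to be added to $W$. Take three factors with
$I_1=I_2$ and the facets $\{1,3\}$ and $\{2,3\}$, so that the first two
factors are conditionally independent given the third. Exchange the first
two coordinates in the cells with $x_3=0$, and leave the other cells fixed.
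This permutation preserves the model. However large the numbers of levels
are, it is not in the group generated by $W$ and the exchange of the first
two factors (Example~\ref{ex:ci}). We call it a \emph{conditional
relabelling}. Our main theorem says that conditional relabellings account
for all symmetries of all hierarchical models.

The proof starts from the orthogonal projection $P$ onto the model. It is
well known that the group of invariance is the automorphism group of this
matrix, and this is the basis of the computations in \cite{GBR} (see also
\cite{FL}). We observe that, among the pairs of cells which differ in a
given factor, $P$ is largest at the pairs which differ in that factor only,
and that the cases of equality form a vector space over $\F_2$. The
inequality arranges the factors in layers which every symmetry respects.
The cases of equality describe all the freedom that remains.

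Section~\ref{sec:prelim} fixes notation and proves this extremal lemma.
Section~\ref{sec:main} states the main theorem. Section~\ref{sec:facts}
groups the factors into clusters and classifies them, and
Section~\ref{sec:proof} proves the main theorem. Section~\ref{sec:order}
derives the factorization and the order, with corollaries and examples.
Section~\ref{sec:discussions} contains closing remarks.

\section{Preliminaries and an extremal lemma}
\label{sec:prelim}

We keep close to the terminology of \cite{SAT}, but we write $x,y,z$ for
cells and number the levels from $0$.

\subsection{Hierarchical models and pseudofactors}

Let $\Delta$ be a simplicial complex on the set of factors
$[m]=\{1,\dots,m\}$, that is, a nonempty family of subsets of $[m]$ closed
under taking subsets. Its maximal faces form the set $\facet(\Delta)$.
Factor $j$ has the set of levels $\cI_j=\{0,\dots,I_j-1\}$, where
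$I_j\ge2$, and it is \emph{binary} if $I_j=2$. For $F\subset[m]$ put
$\cI_F=\prod_{j\in F}\cI_j$. The elements of $\cI=\cI_{[m]}$ are the
\emph{cells}. The sets $\{x\in\cI\mid x_F=a\}$, $a\in\cI_F$, are the
\emph{$F$-slices}. The symbol $\subset$ allows equality.

The configuration $A_\Delta$ is the matrix whose rows are the indicator
functions of the $D$-slices, $D\in\facet(\Delta)$. Let
$L_D\subset\Q^{\cI}$ be the space of functions depending only on $x_D$.
Let $N_E\subset\Q^{\cI}$ be the tensor product of the spaces of functions
with sum zero on $\cI_k$ for $k\in E$ and of constant functions on $\cI_k$
for $k\notin E$. The spaces $N_E$ are mutually orthogonal, of dimension
\[
 \nu_E=\prod_{k\in E}(I_k-1),
\]
and the row space of $A_\Delta$ is (see \cite[Lemma 2]{SAT})
\begin{equation}\label{eq:anova}
 L_\Delta=\sum_{D\in\Delta}L_D=\bigoplus_{E\in\Delta}N_E .
\end{equation}

Write $k\le j$ if every facet containing $k$ contains $j$. The equivalence
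classes of this preorder are the \emph{pseudofactors}. We call the model
\emph{reduced} if each pseudofactor is a single factor, so that $\le$ is a
partial order. Replacing each pseudofactor $F$ by one factor with the set
of levels $\cI_F$ gives a reduced model with the same cells and the same
matrix $A_\Delta$. So there is no loss of generality in the following
convention: \emph{from now on all models are reduced}. Between factors,
the symbols $\le$ and $<$ always refer to this partial order.

\subsection{The group of invariance and the projection matrix}

An \emph{isomorphism} from a model $(\Delta,\cI)$ to a model
$(\Delta',\cI')$ is a bijection $g:\cI\to\cI'$ with
$gL_\Delta=L_{\Delta'}$, where $gf=f\circ g^{-1}$. Equivalently, $g$ carries
$\ker A_\Delta$ to $\ker A_{\Delta'}$, or one toric ideal to the other.
Objects belonging to the second model carry a prime. The \emph{group of
invariance} $G$ is the group of isomorphisms from a model to itself.

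By \eqref{eq:anova}, $|\cI|$ times the orthogonal projection onto $L_\Delta$
has the entries
\begin{equation}\label{eq:P}
 P(x,y)=\sum_{E\in\Delta}\ \prod_{k\in E}(I_k\delta_{x_k,y_k}-1).
\end{equation}
Permutation matrices are orthogonal. Hence a bijection $g$ is an
isomorphism if and only if $P'(gx,gy)=P(x,y)$ for all $x,y$.

Let $W\subset G$ be the group of permutations $g$ such that $(gx)_D$ depends
only on $x_D$, for every facet $D$. For all numbers of levels, $W$ is the
wreath product of the groups $\Sym(\cI_k)$ indexed by the poset
$([m],\le)$; see \cite[Theorem 2]{SAT}, which rests on \cite{BPRS}. In other
words, an element of $W$ applies to each $x_k$ a permutation that depends
arbitrarily on the $x_j$ with $j>k$. In particular
\begin{equation}\label{eq:W}
 |W|=\prod_{k\in[m]}(I_k!)^{\prod_{j>k}I_j}.
\end{equation}

\subsection{An extremal lemma}

We identify subsets of $[m]$ with vectors in $\F_2^m$, so that $+$ is the
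symmetric difference. For two cells, or two elements of the same $\cI_F$,
put $d(x,y)=\{k\mid x_k\ne y_k\}$.

\begin{definition}\label{def:U}
For $j\in[m]$, let $U_j$ be the family of all $S\subset[m]$ such that, for
every facet $D$ not containing $j$,
\begin{itemize}
\item[(a)] $|S\cap D|$ is even, and
\item[(b)] every $k\in S\cap D$ is binary and satisfies
$(D\setminus\{k\})\cup\{j\}\in\Delta$.
\end{itemize}
We write $x\sim_j y$ if $d(x,y)\in U_j$.
\end{definition}

The family $U_j$ is a subspace of $\F_2^m$, and $\{k\}\in U_j$ if and only
if $k\le j$. In particular $\{j\}\in U_j$. Moreover
\begin{equation}\label{eq:nonbinary}
 k\in S\in U_j,\quad I_k>2\qquad\Longrightarrow\qquad\{k\}\in U_j .
\end{equation}
Put
\[
 B_j=\{E\in\Delta\mid E\cup\{j\}\notin\Delta\},\qquad
 p_j=\sum_{E\in B_j}\nu_E .
\]
We say that $E$ \emph{detects} $S$ if $E\cap S$ has odd size or contains a
non-binary factor.

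\begin{lemma}[Extremal lemma]\label{lem:extremal}
Let $j\in[m]$.
\begin{itemize}
\item[(1)] $S\in U_j$ if and only if no $E\in B_j$ detects $S$.
\item[(2)] If $x_j\ne y_j$, then $P(x,y)\le p_j$, with equality if and only
if $x\sim_j y$.
\item[(3)] The relation $\sim_j$ is an equivalence relation. If
$x\sim_j z$, $x_j\ne y_j$ and $z_j\ne y_j$, then $P(x,y)=P(z,y)$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Let $S\in U_j$ and $E\in B_j$. A facet $D\supset E$ does not contain
$j$. If some $k\in S\cap D$ were outside $E$, then (b) would give
$E\cup\{j\}\in\Delta$. So $S\cap E=S\cap D$, and $E$ does not detect $S$.
Conversely, suppose that no member of $B_j$ detects $S$, and let $D$ be a
facet not containing $j$. Then $D\in B_j$, so $S\cap D$ consists of an even
number of binary factors. For $k\in S\cap D$ the face $D\setminus\{k\}$
detects $S$, so it is not in $B_j$. This gives (b).

(2), (3) Let $P_j(x,y)$ be the part of the sum \eqref{eq:P} indexed by $B_j$.
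The faces outside $B_j$ come in pairs $E$, $E\cup\{j\}$. If $x_j\ne y_j$,
the two terms of each pair cancel, and $P(x,y)=P_j(x,y)$. For all $x,y$ we
have
\[
 P_j(x,y)=\sum_{E\in B_j}\nu_E\prod_{k\in E\cap d(x,y)}\frac{-1}{I_k-1}
 \ \le\ p_j ,
\]
and by (1) equality holds if and only if $x\sim_j y$. This proves (2). The
matrix $P_j$ is a positive multiple of an orthogonal projection, so it is
the Gram matrix of real vectors $v_x$, all of squared length $p_j$. Thus
$x\sim_j y$ if and only if $v_x=v_y$, and (3) follows.
\end{proof}

\section{The group of invariance for arbitrary levels}
\label{sec:main}

We begin with a family of symmetries, and then state that it generates $G$.

A \emph{relabelling} is a bijection $h$ between two product sets of the form
$(hx)_{\sigma(k)}=h_k(x_k)$, where $\sigma$ is a bijection between the sets
of factors and each $h_k$ is a bijection between sets of levels. A
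relabelling $\cI\to\cI'$ maps $N_E$ onto $N'_{\sigma E}$. So it is an
isomorphism if and only if $\sigma\Delta=\Delta'$. Hence the relabellings in
$G$ form the group
\[
 H=\Big(\prod_{k\in[m]}\Sym(\cI_k)\Big)\rtimes\Sigma,
\]
where $\Sigma$ is the group of permutations $\sigma$ of $[m]$ with
$\sigma\Delta=\Delta$ and $I_{\sigma(k)}=I_k$ for all $k$. For instance, if
$S$ is a set of binary factors, then $H$ contains the \emph{flip} of $S$,
which changes the level of each factor in $S$.

We say that a permutation $g$ of $\cI$ \emph{ignores} $F\subset[m]$ if it has
the form $\mathrm{id}\times g'$ on $\cI_F\times\cI_{[m]\setminus F}$. A
relabelling $h$ ignores $F$ as soon as $(hx)_F=x_F$ for all $x$. If $g$
ignores $F$ and $a\in\cI_F$, we define a permutation $g[a]$ by
\[
 g[a]\,x=\begin{cases} gx&\text{if }x_F=a,\\ x&\text{otherwise.}\end{cases}
\]
For $F=\emptyset$ this is $g$ itself. The map $g\mapsto g[a]$ is an injective
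homomorphism. If $h$ is a relabelling, we call $h[a]$ a \emph{conditional
relabelling}.

\begin{proposition}\label{prop:slice}
Let $g$ ignore $F$ and let $a\in\cI_F$. Then $g[a]\in G$ if and only if
$g\in G$ and $gx\sim_j x$ for all $x\in\cI$ and $j\in F$.
\end{proposition}

\begin{proof}
Assume the two conditions. Then $g[a]$ preserves $P(x,y)$ when both cells
are in the slice, and when neither is. If only $x$ is in the slice, then
$(gx)_j=x_j\ne y_j$ for some $j\in F$, and $P(gx,y)=P(x,y)$ by
Lemma~\ref{lem:extremal}(3).

Conversely, let $g[a]\in G$. Conjugating by permutations of levels shows
that $g[b]\in G$ for all $b\in\cI_F$, and $g$ is the product of these
elements. Let $j\in F$, and for a cell $x$ choose $y$ with $d(x,y)=\{j\}$.
Applying $g[x_F]$ gives $P(gx,y)=P(x,y)=p_j$. Hence $gx\sim_j y\sim_j x$.
\end{proof}

Our main theorem is the following.

\begin{theorem}\label{thm:main}
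For every reduced hierarchical model, with any numbers of levels $I_j\ge2$,
the group of invariance $G$ is generated by the conditional relabellings
$h[a]$, where $F\subset[m]$, $a\in\cI_F$, and $h\in H$ ignores $F$ and
satisfies
\[
 d(x,hx)\in U_j\qquad\text{for all }x\in\cI\text{ and }j\in F .
\]
\end{theorem}

The same proof settles the isomorphism problem.

\begin{theorem}\label{thm:iso}
Two reduced hierarchical models are isomorphic if and only if there is a
bijection $\sigma$ between their sets of factors with
$\sigma\Delta=\Delta'$ and $I'_{\sigma(k)}=I_k$ for all $k$.
\end{theorem}

Both theorems are proved in Section~\ref{sec:proof}. The examples are
postponed until we have the order formula of Section~\ref{sec:order}.

\section{Some basic facts on clusters of factors}
\label{sec:facts}

When several factors are binary, the order $\le$ has to be enlarged. Write
$k\preceq j$ if $k$ belongs to some member of $U_j$.

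\begin{lemma}\label{lem:order}
\leavevmode
\begin{itemize}
\item[(1)] If $k\preceq j$, then $p_k\ge p_j$. If $j,k\in S\in U_j$ and
$p_k=p_j$, then $S\in U_k$.
\item[(2)] If $k\preceq j$, $S\in U_k$ and $j,k\notin S$, then $S\in U_j$.
\item[(3)] The relation $\preceq$ is a preorder.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Since $\{j\}\in U_j$, the relation $k\preceq j$ means that some
$S\in U_j$ contains both $j$ and $k$. For any such $S$ take cells with
$d(x,y)=S$. By Lemma~\ref{lem:extremal}(2), $p_j=P(x,y)\le p_k$, with
equality if and only if $S\in U_k$.

(2) We may assume $j\ne k$. Suppose that $E\in B_j$ detects $S$, and put
$E_0=E\setminus\{k\}$ and $E_1=E\cup\{k\}$. A face which detects $S$ is not in
$B_k$, so it remains a face when $k$ is added. Hence $E_1\in\Delta$, and
$E_1\in B_j$ because $E_1\supset E$. The set $E_0\cup\{j\}$ also detects $S$.
If it were a face, then $E_1\cup\{j\}$ would be a face, which it is not. So
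$E_0\in B_j$ as well. But a member of $U_j$ containing $k$ is detected by
$E_0$ or by $E_1$. This contradicts Lemma~\ref{lem:extremal}(1).

(3) Reflexivity is clear. Let $i\preceq k\preceq j$ be distinct, and choose
$S\in U_k$ with $i\in S$ and $k\notin S$. If $j\notin S$, then $S\in U_j$ by
(2). If $j\in S$, then $j\preceq k$, so $p_j=p_k$ and $S\cup\{k\}\in U_j$ by
(1). In both cases $i\preceq j$.
\end{proof}

We call the equivalence classes of $\preceq$ \emph{clusters}. The
\emph{ancestor set} of a cluster $C$ is
\[
 A(C)=\{j\notin C\mid k\preceq j\text{ for }k\in C\}.
\]
By Lemma~\ref{lem:order}(1), $p_j$ is constant on $C$, it is strictly smaller
on $A(C)$, and
\begin{equation}\label{eq:support}
 S\subset C\cup\{k\mid p_k>p_j\}\qquad\text{for }j\in C,\ S\in U_j .
\end{equation}
Define
\[
 T_C=\bigcup_{j\in C}\{S\in U_j\mid j\in S\},\qquad
 Z_C=\{S\in U_j\mid S\cap C=\emptyset\}\quad(j\in C).
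\]
Again by Lemma~\ref{lem:order}(1), for any $k\in S\cap C$ we have
\begin{equation}\label{eq:T}
 S\in T_C\iff S\in U_k .
\end{equation}
The subspace $Z_C$ does not depend on $j$. Indeed, any $j,k\in C$ lie in a
common $S_0\in T_C$, and for $S$ disjoint from $C$ the conditions $S\in U_j$
and $S\in U_k$ are both equivalent to $S_0+S\in T_C$. We also note that
\begin{equation}\label{eq:nopair}
 \{j,k\}\notin T_C\qquad\text{for distinct }j,k\in C,
\end{equation}
since otherwise $j\le k\le j$.

There are only three types of clusters with more than one factor. We call a
set odd or even according to its size.

\begin{proposition}\label{prop:types}
Let $C$ be a cluster with $n=|C|\ge2$. Then all factors in $C$ are binary,
and $T_C=T^0+Z_C$, where $T^0$ has exactly one of the following forms. Here
$c$ is a set of binary factors disjoint from $C$.
\begin{itemize}
\item[\rm(I)] $T^0$ consists of the odd subsets of $C$ and the sets $s\cup c$
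with $s\subset C$ even and nonempty, and $c\notin Z_C$.
\item[\rm(II)] $n\ge3$, and $T^0$ consists of the odd subsets of $C$.
In this case we put $c=\emptyset$.
\item[\rm(III)] $n\ge3$, $T^0$ consists of the singletons in $C$ and the set
$C\cup c$, and $c\notin Z_C$ if $n=3$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $j,k\in C$ be distinct, and choose $S\in T_C$ containing both. If
$I_k>2$, then $\{k\}\in U_j$ by \eqref{eq:nonbinary}, contrary to
\eqref{eq:nopair}. So $C$ consists of binary factors. By
\eqref{eq:nonbinary}, deleting the non-binary factors from a member of $T_C$
leaves a member of $T_C$. In particular we may take $S$ to consist of binary
factors.

Let $\tau_j$ flip $S\setminus\{j\}$ on the slice $x_j=1$, and define $\tau_k$
likewise. Both lie in $G$ by Proposition~\ref{prop:slice}. On the binary
coordinates $\tau_j$ is the $\F_2$-linear map which exchanges $\{j\}$ with $S$
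and fixes the other singletons. Therefore $\tau_j\tau_k\tau_j$ is the
transposition of the factors $j$ and $k$. It follows that
$\Sym(C)\subset\Sigma$, and hence that $T_C$ is invariant under $\Sym(C)$.

Call $S\cap C$ the trace of $S$. By \eqref{eq:T}, the members of $T_C$ with a
given trace form a coset of $Z_C$, if there are any. So it suffices to find
the traces that occur and one member for each.

Suppose first that $T_C$ contains all odd subsets of $C$. Then, for $j\in C$,
$U_j$ contains all even subsets of $C\setminus\{j\}$. If no even trace occurs,
we have (II); here $n\ge3$, because for $n=2$ the trace $C$ occurs. Otherwise
let $s\cup c\in T_C$ have even trace $s$, with $c$ consisting of binary
factors outside $C$. Let $s'\subset C$ be even and nonempty. After permuting
$C$ we may assume that $s$ and $s'$ share a factor $j$. Then $s+s'\in U_j$, so
$s'\cup c\in T_C$. By \eqref{eq:nopair}, $c\notin Z_C$. This is (I).

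Suppose next that $T_C$ misses an odd subset of $C$, so that $n\ge3$. Then
$T_C$ contains no three-element subset of $C$. For otherwise it would contain
all of them, each $U_j$ with $j\in C$ would contain all even subsets of
$C\setminus\{j\}$, and $T_C$ would contain all odd subsets. Now let
$S\in T_C$ contain distinct $j,k\in C$ and miss some $i\in C$. Exchanging $i$
and $k$ shows that $S+\{i,k\}\in U_j$. Hence $\{i,j,k\}\in U_j$, a
contradiction. So the traces are the singletons and $C$. If $n=3$, then
$c\notin Z_C$ because $C\notin T_C$. This is (III).
\end{proof}

Let $O_C$ be the group of all relabellings of $\cI_C$. We attach to $C$ a
group $\Lambda_C\supset O_C$ of permutations of $\cI_C$. If $|C|=1$, let
$\Lambda_C=O_C$. Otherwise identify $\cI_C$ with $\F_2^n$, let $e_1,\dots,e_n$
be the unit vectors, and put $e_0=e_1+\dots+e_n$.
\begin{itemize}
\item In type (I), $\Lambda_C=\Sym(\cI_C)$.
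\item In type (II), $\Lambda_C$ consists of the permutations that preserve or
exchange the sets of vectors of even and of odd weight.
\item In type (III), $\Lambda_C$ consists of the affine maps whose linear
part permutes $e_0,\dots,e_n$. All $(n+1)!$ permutations occur, since the only
linear relation among these vectors is that their sum is zero.
\end{itemize}
The index $\kappa_C=[\Lambda_C:O_C]$ is $1$ if $|C|=1$. In types (I), (II) and
(III) it is, respectively,
\begin{equation}\label{eq:kappa}
 \kappa_C=\frac{(2^n)!}{2^n\,n!},\qquad
 \kappa_C=\frac{\big((2^{n-1})!\big)^2}{2^{n-1}\,n!},\qquad
 \kappa_C=n+1 .
\end{equation}

\begin{lemma}\label{lem:local}
Let $|C|\ge2$. There is a subgroup $M_C\subset G$, generated by conditional
relabellings on $F$-slices with $F\subset C$, such that
\begin{itemize}
\item[(1)] each $\mu\in M_C$ ignores the factors outside $C\cup c$, and
$(\mu x)_C=\bar\mu(x_C)$ for a permutation $\bar\mu$ of $\cI_C$;
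\item[(2)] $\Lambda_C=O_C\,\{\bar\mu\mid\mu\in M_C\}$;
\item[(3)] $\mu x\sim_j x$ for all $\mu\in M_C$, $x\in\cI$ and $j\in A(C)$.
\end{itemize}
\end{lemma}

\begin{proof}
We list the generators. They lie in $G$ by Propositions~\ref{prop:slice} and
\ref{prop:types} and the inclusion $\Sym(C)\subset\Sigma$ proved above.

In type (I), take $k\in C$ and flip $\{k\}\cup c$ on one
$(C\setminus\{k\})$-slice. These maps induce all transpositions of two vectors
at Hamming distance one, which generate $\Sym(\cI_C)$.

In type (II), take distinct $i,k\in C$ and $\varepsilon\in\F_2$, and apply
$(x_i,x_k)\mapsto(x_k+\varepsilon,x_i+\varepsilon)$ on one
$(C\setminus\{i,k\})$-slice. A cell is either fixed or changed exactly in
$\{i,k\}$. These maps induce all transpositions at Hamming distance two, which
generate the product of the symmetric groups of the two parity classes. A flip
in $O_C$ exchanges the classes.

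In type (III), take $k\in C$ and flip $(C\cup c)\setminus\{k\}$ on the slice
$x_k=1$. These maps induce the linear maps that exchange $e_0$ with one unit
vector and fix the others. They generate all the linear maps in $\Lambda_C$,
and $O_C$ contains the translations.

This proves (1) and (2). If $\mu$ is a generator and $k'\in C$ is one of the
factors defining its slice, then $d(x,\mu x)$ is a member of $U_{k'}$ not
containing $k'$. By \eqref{eq:support} it contains no $j\in A(C)$. So
$\mu x\sim_j x$ by Lemma~\ref{lem:order}(2). Since $\sim_j$ is an equivalence
relation, (3) follows.
\end{proof}

We fix a set $R_C\subset M_C$ of $\kappa_C$ elements, including the identity,
such that the cosets $O_C\bar\rho$, $\rho\in R_C$, partition $\Lambda_C$. If
$|C|=1$, we put $R_C=M_C=\{1\}$.

\section{A proof of the main theorem}
\label{sec:proof}

Let $p^{(1)}<\dots<p^{(r)}$ be the distinct values of the $p_j$. The $l$-th
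\emph{layer} is $J_l=\{j\mid p_j=p^{(l)}\}$, a union of clusters. We write
$J_{\le l}$, $J_{<l}$ and $J_{>l}$ for the corresponding unions of layers. If
$C\subset J_l$ is a cluster, then $A(C)\subset J_{<l}$, and by
\eqref{eq:support} the members of $T_C$ are subsets of $C\cup J_{>l}$. We
shall turn an arbitrary isomorphism into a relabelling, one layer at a time.

\begin{lemma}\label{lem:layers}
If $g$ is an isomorphism, then the two models have the same values
$p^{(1)},\dots,p^{(r)}$, and $g$ maps $J_{\le l}$-slices onto
$J'_{\le l}$-slices for each $l$.
\end{lemma}

\begin{proof}
For a real number $\theta$, join two distinct cells if $P(x,y)>\theta$. By
Lemma~\ref{lem:extremal}(2), joined cells agree in every factor with
$p_j\le\theta$, and cells which differ only in one factor with $p_j>\theta$
are joined. So the connected components are the
$\{j\mid p_j\le\theta\}$-slices. Their number, as a function of $\theta$,
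jumps exactly at the $p^{(l)}$. The map $g$ is an isomorphism between these
graphs for the two models.
\end{proof}

Call an isomorphism $g$ \emph{$l$-straight} if $g=h\times g'$, where
$h:\cI_{J_{\le l}}\to\cI'_{J'_{\le l}}$ is a relabelling and
$g':\cI_{J_{>l}}\to\cI'_{J'_{>l}}$ is a bijection. Every isomorphism is
$0$-straight, and an $r$-straight one is a relabelling. If $g$ is
$(l-1)$-straight, then by Lemma~\ref{lem:layers} there is a bijection
$\bar g:\cI_{J_l}\to\cI'_{J'_l}$ with $(gx)_{J'_l}=\bar g(x_{J_l})$.

\begin{proposition}\label{prop:layer}
Let $g$ be $(l-1)$-straight. There is a unique choice of elements
$\rho_C\in R_C$, for the clusters $C\subset J_l$, such that
$\bar g\circ\prod_C\bar\rho_C^{\,-1}$ is a relabelling. If $g\in G$ and
$(gx)_C=x_C$ for all $x$, then $\rho_C=1$.
\end{proposition}

We use the theorem on unique prime factorization of graphs, which goes back to
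Sabidussi and Vizing, in the following form \cite[Theorem 6.8]{HIK}. Call a
graph with at least two vertices \emph{prime} if it is not a Cartesian product
of two smaller graphs. Then every isomorphism between two Cartesian products
of finite connected prime graphs is given by a bijection between the two lists
of prime graphs together with isomorphisms between the matched graphs.

\begin{proof}
Let $\Gamma$ be the graph on $\cI$ in which $x$ and $y$ are adjacent if
$x_{J_l}\ne y_{J_l}$ and $P(x,y)=p^{(l)}$. Then $g$ is an isomorphism
$\Gamma\to\Gamma'$. By Lemma~\ref{lem:extremal}(2), $x$ and $y$ are adjacent
if and only if $d(x,y)\in T_C$ for some cluster $C\subset J_l$. Let $\Gamma_C$
be the graph on $\cI_C$ in which $u$ and $v$ are adjacent if $d(u,v)$ is the
trace of a member of $T_C$. The image of $\Gamma$ under $x\mapsto x_{J_l}$ is
the Cartesian product of the graphs $\Gamma_C$, and $\bar g$ is an isomorphism
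between these products for the two models.

The graph $\Gamma_C$ is complete if $|C|=1$ or $C$ has type (I). In type (II)
it is complete bipartite, with sides of size $2^{n-1}\ge4$. In type (III) it is
a folded cube: the neighbours of $v$ are $v+e_0,\dots,v+e_n$. All these graphs
are connected.

\emph{Step 1: each $\Gamma_C$ is prime.} In a product of two smaller connected
graphs, colour each edge by the coordinate which it changes. Both colours
occur at every vertex. Two incident edges of different colours lie on no
triangle and on exactly one $4$-cycle. This rules out the complete graphs and
our complete bipartite graphs. Furthermore, opposite edges of a $4$-cycle have
the same colour, and two distinct vertices cannot be joined by monochromatic
paths of both colours. In type (III) the first fact shows that the colour of
the edge $\{v,v+e_i\}$ depends only on $i$. The sum of the $e_i$ of one colour
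is nonzero and equals the sum of those of the other colour. This contradicts
the second fact.

By the factorization theorem there are a bijection $C\mapsto C'$ between the
clusters in $J_l$ and those in $J'_l$, and isomorphisms
$\bar g_C:\Gamma_C\to\Gamma'_{C'}$, such that $(gx)_{C'}=\bar g_C(x_C)$.

\emph{Step 2: $C$ and $C'$ have the same size and type.} Say that a cycle of
$\Gamma_C$ \emph{lifts} if it is the image under $x\mapsto x_C$ of a cycle of
$\Gamma$ of the same length. A cycle lifts if and only if its image under
$\bar g_C$ does. If $|C|=1$, every cycle lifts.

Let $|C|\ge2$. For each edge $\{u,v\}$ of a cycle take the member of $T^0$ with
trace $d(u,v)$, and let $w$ be the sum of these sets. If $w=\emptyset$, then
flipping the sets in turn gives a lift. Conversely, suppose that the cycle
lifts. The sets $d(x,y)$ along the lift belong to $T_C$, and their sum contains
no binary factor. By \eqref{eq:nonbinary} this sum lies in $Z_C$. Hence
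$w\in Z_C$. We obtain the following.
\begin{itemize}
\item In type (I), a triangle has an odd number of edges with $d(u,v)$ even. So
$w=c\notin Z_C$, and no triangle lifts.
\item In type (II), every cycle lifts. So every path of length two lies on at
least three $4$-cycles that lift.
\item In type (III), a $4$-cycle either is a parallelogram, with steps
$e_i,e_k,e_i,e_k$, or $n=3$ and it uses each of $e_0,\dots,e_3$ once. In the
first case $w=\emptyset$, and in the second $w=c\notin Z_C$. So the $4$-cycles
that lift are the parallelograms, and every path of length two lies on exactly
one of them.
\end{itemize}
The graphs of types (II) and (III) are not complete, and those of type (I)
contain triangles. So these properties distinguish the single factors and the
three types from each other. Since also $|\cI_C|=|\cI'_{C'}|$, the claim
follows, and there is a relabelling $h_C:\cI_C\to\cI'_{C'}$.

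\emph{Step 3: $\lambda_C=h_C^{-1}\bar g_C$ lies in $\Lambda_C$.} This is trivial
if $|C|=1$ or $C$ has type (I). In type (II), $\lambda_C$ is an automorphism of
$\Gamma_C$, so it respects the bipartition. In type (III) it is an automorphism
of $\Gamma_C$ which preserves parallelograms. After composition with an element
of $\Lambda_C$ it fixes $0$ and all its neighbours. If such an automorphism fixes
$v$ and all its neighbours, then it fixes the fourth vertex $v+e_i+e_k$ of each
parallelogram at $v$, and hence all neighbours of $v+e_i$. By connectedness it
is the identity.

Finally, $\bar g\circ\prod_C\bar\rho_C^{\,-1}$ is a relabelling if and only if
$\lambda_C\in O_C\bar\rho_C$ for each $C$, and this determines $\rho_C$. If
$g\in G$ and $(gx)_C=x_C$ for all $x$, then $C'=C$ and $\bar g_C$ is the
identity. So $\lambda_C\in O_C$ and $\rho_C=1$.
\end{proof}

The next lemma allows us to copy the action on one slice to all parallel
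slices. Like the proof in \cite{SAT}, it uses partial differences.

\begin{lemma}\label{lem:freeze}
Let $J\subset[m]$, and write cells as $(a,y)$ with $a\in\cI_J$. Let $g$ be an
isomorphism of the form $g(a,y)=(ha,g_ay)$, where $h:\cI_J\to\cI'_{J'}$ is a
relabelling with bijection of factors $\sigma$.
\begin{itemize}
\item[(1)] For each $a$, the map $h\times g_a$ is an isomorphism.
\item[(2)] If $d(a,b)=\{k\}$, then $d(g_ay,g_by)\in U'_{\sigma(k)}$ for all $y$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) For $F\subset J$, let $V_F$ be the sum of the spaces $L_E$ with
$E\cap J=\emptyset$ and $E\cup F\in\Delta$, viewed as a space of functions of
$y$. Then $L_\Delta=\sum_{F\subset J}L_F\otimes V_F$. Fix $a$, $F$ and
$f\in V_F$. The function $\phi(b,y)=\delta_{a_F,b_F}f(y)$ lies in $L_\Delta$.
For each $k\in F$ choose a level different from $a_k$, and for $E\subset F$ let
$a^E$ be obtained from $a$ by substituting these levels in the factors of $E$.
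Consider the operator
\[
 \partial\psi=\sum_{E\subset F}(-1)^{|E|}\,\psi(ha^E,\,\cdot\,),
 \qquad\psi\in\Q^{\cI'} .
\]
It maps $L'_D$ into $L'_{D\setminus J'}$, and it vanishes on $L'_D$ unless
$\sigma F\subset D$. So $\partial L_{\Delta'}\subset V'_{\sigma F}$. Since
$\partial(g\phi)=g_af$, we get $g_aV_F\subset V'_{\sigma F}$. Therefore
$h\times g_a$ maps $L_\Delta$ into $L_{\Delta'}$, and these spaces have the same
dimension.

(2) Apply first $g$ and then $h\times g_a$ to the pair of cells $(a,y)$,
$(b,y)$. This gives
\[
 P'\big((ha,g_ay),(hb,g_by)\big)=p_k
 =P'\big((ha,g_ay),(hb,g_ay)\big)=p'_{\sigma(k)} .
\]
By Lemma~\ref{lem:extremal}(2), $\{\sigma(k)\}\cup d(g_ay,g_by)$ belongs to
$U'_{\sigma(k)}$.
\end{proof}

\begin{proposition}\label{prop:straighten}
Let $g$ be $(l-1)$-straight, and let $\rho=\prod_C\rho_C$ be the product, in a
fixed order, of the elements given by Proposition~\ref{prop:layer}. There is an
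$l$-straight isomorphism $g^+$ with the following properties.
\begin{itemize}
\item[(1)] $(g^+x)_{J'_{\le l}}=(g\rho^{-1}x)_{J'_{\le l}}$ for all $x$.
\item[(2)] Suppose that $g\in G$, $j\in J_{<l}$, and $gx\sim_j x$ for all $x$.
Then $\rho_C=1$ unless $j\in A(C)$, and $g^+x\sim_j x$ for all $x$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $\tilde g=g\rho^{-1}$. Then $\tilde g(a,y)=(ha,g_ay)$ for
$a\in\cI_{J_{\le l}}$, where $h$ is a relabelling whose bijection of factors
$\sigma$ maps $J_l$ to $J'_l$, and $g_a$ depends only on $a_{J_l}$. By
Lemma~\ref{lem:freeze}(1), $g^+=h\times g_0$ is an isomorphism. It is
$l$-straight and satisfies (1).

Now let $g$ and $j$ be as in (2). If $j\notin A(C)$, then no member of $U_j$
meets $C$. So $(gx)_C=x_C$ for all $x$, and $\rho_C=1$. Together with
Lemma~\ref{lem:local}(3) this gives $\tilde gx\sim_j x$ for all $x$. It remains
to prove that
\begin{equation}\label{eq:step}
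 d(g_ay,g_by)\in U_j\qquad\text{whenever }d(a,b)=\{k\},\ k\in J_l .
\end{equation}
Indeed, changing one coordinate at a time, we then obtain
$(ha,g_0y)\sim_j(ha,g_ay)\sim_j(a,y)$.

If $\sigma(k)\preceq j$, then \eqref{eq:step} follows from
Lemmas~\ref{lem:freeze}(2) and \ref{lem:order}(2), because
$d(g_ay,g_by)\subset J_{>l}$ contains neither $j$ nor $\sigma(k)$. Otherwise no
member of $U_j$ contains $\sigma(k)$, so $\tilde g$ never changes this
coordinate. Then $\sigma(k)=k$ and $h$ ignores $\{k\}$, which gives
$d(a,ha)=d(b,hb)$. Hence $(b,y)\sim_j(hb,g_by)$ implies
$(a,y)\sim_j(ha,g_by)$. Since also $(a,y)\sim_j(ha,g_ay)$, we get
\eqref{eq:step}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
Given an isomorphism, apply Proposition~\ref{prop:straighten} for
$l=1,\dots,r$. The result is an isomorphism which is a relabelling, and its
bijection of factors is the required $\sigma$. The converse is clear.
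\end{proof}

For $0\le l\le r$ and $F\subset J_{\le l}$ define the groups
\begin{align*}
 G_{l,F}&=\{g\in G\mid g\text{ ignores }J_{\le l},\
   gx\sim_j x\text{ for all }x\in\cI,\ j\in F\},\\
 H_{l,F}&=H\cap G_{l,F}.
\end{align*}
Thus $G_{0,\emptyset}=G$ and $G_{r,F}=\{1\}$. We call a group the \emph{exact
product} of a sequence of its subsets if each element is, in exactly one way, a
product of one element from each subset in the given order. For
$b\in\cI_{J_l}$ put $E(b)=\{k\in J_l\mid b_k\ne0\}$. Order $\cI_{J_l}$ linearly
so that $|E(b)|$ is nondecreasing.

\begin{proposition}\label{prop:recursion}
Let $1\le l\le r$ and $F\subset J_{<l}$. Let $Y$ be a set of representatives of
the left cosets of $H_{l,F}$ in $H_{l-1,F}$. Then we have the exact product
\begin{equation}\label{eq:recursion}
 G_{l-1,F}=Y\cdot\prod_{b\in\cI_{J_l}}G_{l,F\cup E(b)}\big[b_{E(b)}\big]
 \cdot\prod_{\substack{C\subset J_l\\ F\subset A(C)}}R_C ,
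\end{equation}
where $C$ runs over clusters.
\end{proposition}

\begin{proof}
All the sets on the right lie in $G_{l-1,F}$, by Proposition~\ref{prop:slice}
and Lemma~\ref{lem:local}. Let $K$ be the group of all $u\in G_{l-1,F}$ with
$(ux)_{J_l}=x_{J_l}$ for all $x$. Then $K\cap H=H_{l,F}$.

Let $g\in G_{l-1,F}$. Apply Proposition~\ref{prop:straighten} to the layers
$l,\dots,r$ in turn, and let $\rho$ be the element used at layer $l$. By part
(2) of that proposition, $\rho$ lies in the last product in
\eqref{eq:recursion}, and the final relabelling $h$ lies in $H_{l-1,F}$. The
later steps do not affect the coordinates in $J_{\le l}$, so
$h^{-1}g\rho^{-1}\in K$. Hence $g=h'u\rho$ with $h'\in Y$ and $u\in K$. In any
such expression $\rho$ is determined by Proposition~\ref{prop:layer}, and then
$h'$ is determined because $K\cap H=H_{l,F}$.

It remains to show that $K$ is the exact product over $b$ in
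\eqref{eq:recursion}. The argument is the one used to factor the cube groups of
Host and Kra (see \cite[Appendix E]{GT}). An element $u\in K$ is a family
$(u_b)_{b\in\cI_{J_l}}$ of permutations of $\cI_{J_{>l}}$, and families are
multiplied componentwise. We regard $u_b$ also as a permutation of $\cI$ that
ignores $J_{\le l}$. By Lemma~\ref{lem:freeze}(1), $u_b\in G$, and so
$u_b\in G_{l,F}$.

Let $K_b$ be the subgroup of $K$ on which all components before $b$ are
trivial. For $k\in E(b)$, replacing $b_k$ by $0$ gives an element before $b$.
So Lemma~\ref{lem:freeze}(2) shows that $u\mapsto u_b$ is a homomorphism
$K_b\to G_{l,F\cup E(b)}$. Its kernel is $K_{b'}$, where $b'$ is the successor
of $b$, and is trivial if $b$ is last. The map $v\mapsto v[b_{E(b)}]$ is a
section of this homomorphism, because every other element of $\cI_{J_l}$ that
agrees with $b$ on $E(b)$ has more nonzero coordinates and so comes after $b$.
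Thus $K_b$ is the exact product of $G_{l,F\cup E(b)}[b_{E(b)}]$ and the kernel.
Starting from $K_0=K$, we obtain the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show by downward induction on $l$ that $G_{l,F}$ is generated by conditional
relabellings $h[a]\in G_{l,F}$ with $a\in\cI_E$, $E\subset J_{>l}$. This is
trivial for $l=r$. For the induction step use \eqref{eq:recursion}. The set $Y$
consists of relabellings. Each $R_C$ occurring there lies in
$M_C\subset G_{l-1,F}$, which has generators of the required form. A generator
$h[a]$ of $G_{l,F\cup E(b)}$ gives
$(h[a])[b_{E(b)}]=h[(a,b_{E(b)})]$, again of the required form.

For $l=0$ we find that $G$ is generated by the conditional relabellings which
it contains. By Proposition~\ref{prop:slice} these are the ones listed in the
theorem.
\end{proof}

\section{A factorization of the group and its order}
\label{sec:order}

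Generators alone do not tell us how large $G$ is or how to sample from it. We
now solve the recursion \eqref{eq:recursion}.

For $F\subset[m]$, let $Z_F$ be the intersection of the subspaces $Z_C$ over
the clusters $C$ that meet $F$, with $Z_\emptyset=\F_2^m$. Put
\begin{align*}
 H_F&=\{h\in H\mid d(x,hx)\in Z_F\text{ for all }x\},\\
 \Sigma_F&=\{\sigma\in\Sigma\mid\{k\}+\{\sigma(k)\}\in Z_F\text{ for all }k\},\\
 \epsilon_F&=\dim Z_F-\big|\{k\mid\{k\}\in Z_F\}\big| .
\end{align*}
The elements of $H_F$ ignore $F$. Let $\cI_F^*$ be the set of the $\nu_F$
elements of $\cI_F$ with no coordinate equal to $0$.

\begin{theorem}\label{thm:order}
For every reduced hierarchical model, $G$ is the exact product, in a suitable
order, of the sets
\begin{align*}
 &H_F[a]\qquad(F\subset[m],\ a\in\cI_F^*),\\
 &R_C[a]\qquad(C\text{ a cluster},\ F\subset A(C),\ a\in\cI_F^*).
\end{align*}
Its order is
\begin{equation}\label{eq:order}
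 |G|=|W|\cdot\prod_{F\subset[m]}\big(2^{\epsilon_F}|\Sigma_F|\big)^{\nu_F}
 \cdot\prod_{C}\kappa_C^{\,|\cI_{A(C)}|},
\end{equation}
where $C$ runs over the clusters, and $|W|$ and $\kappa_C$ are given by
\eqref{eq:W} and \eqref{eq:kappa}.
\end{theorem}

\begin{proof}
If $F\subset J_{\le l}$ meets $J_l$, then by \eqref{eq:support} the members of
$Z_F$ are the subsets of $J_{>l}$ that lie in $U_j$ for all $j\in F$. Hence
$H_{l,F}=H_F$ in this case.

We claim that, for all $l$ and $F\subset J_{\le l}$, the group $G_{l,F}$ is an
exact product whose first term is $H_{l,F}$ and whose other terms are, in some
order,
\begin{align*}
 &H_{F\cup E}[a]&&(\emptyset\ne E\subset J_{>l},\ a\in\cI_E^*),\\
 &R_C[a]&&(C\subset J_{>l},\ E\subset J_{>l},\ F\cup E\subset A(C),\
   a\in\cI_E^*).
\end{align*}
This is trivial for $l=r$. To pass from $l$ to $l-1$, substitute these products
into \eqref{eq:recursion}. The set $Y$ and the first term of $G_{l,F}$ combine
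to $H_{l-1,F}$. For $b\ne0$ the first term of $G_{l,F\cup E(b)}$ is
$H_{F\cup E(b)}$. A pair $(E,a)$ with $E\subset J_l\cup J_{>l}$ and
$a\in\cI_E^*$ splits uniquely into a pair $(E(b),b_{E(b)})$ in $J_l$ and a pair
in $J_{>l}$. For $C\subset J_l$ only $E=\emptyset$ is possible, since
$A(C)\subset J_{<l}$. So each required term occurs exactly once. The case $l=0$
is the first assertion.

We next count $H_F$. By \eqref{eq:nonbinary}, a set lies in $Z_F$ if and only
if its binary part does and each of its non-binary elements does as a
singleton. Let $h\in H$ have the permutation of factors $\sigma$, and write its
action on the binary coordinates as $v\mapsto\sigma v+w$. Then $h\in H_F$ if and
only if $h$ ignores every non-binary $k$ with $\{k\}\notin Z_F$, and
$w+v+\sigma v\in Z_F$ for all $v$. This means that $\sigma\in\Sigma_F$, that
$w\in Z_F$, and that $h_k$ is the identity for the non-binary $k$ with
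$\{k\}\notin Z_F$. Therefore
\[
 |H_F|=2^{\epsilon_F}\,|\Sigma_F|\prod_{\{k\}\in Z_F}I_k! .
\]
By \eqref{eq:nopair}, $\{k\}\in Z_F$ if and only if $k<j$ for all $j\in F$. Since
$\sum_{F\subset J}\nu_F=|\cI_J|$ for every $J\subset[m]$, the total exponent of
$I_k!$ in $\prod_F|H_F|^{\nu_F}$ is $\prod_{j>k}I_j$, as in \eqref{eq:W}. For
the same reason $R_C$ occurs $|\cI_{A(C)}|$ times. This gives \eqref{eq:order}.
\end{proof}

Part (1) of the following corollary gives the exact hypothesis for the theorem
of \cite{SAT}. Part (2) gives the exact regularity condition for the conjecture
made there.

\begin{corollary}\label{cor:conjecture}
Consider a reduced hierarchical model.
\begin{itemize}
\item[(1)] $G=W$ if and only if every $U_j$ is spanned by singletons and
$\Sigma$ is trivial.
\item[(2)] $G$ is generated by $W$ and $\Sigma$ if and only if every $U_j$ is
spanned by singletons and, for each $j$, no nontrivial $\sigma\in\Sigma$ moves
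only factors $k<j$.
\end{itemize}
If no facet contains two binary factors, then every $U_j$ is spanned by
singletons.
\end{corollary}

\begin{proof}
The group $\Sigma$ normalizes $W$. An element of $\Sigma\cap W$ fixes every
facet, so it is trivial because the model is reduced. Thus $W$ and $\Sigma$
generate a group of order $|W||\Sigma|$. The term $F=\emptyset$ in
\eqref{eq:order} is $|\Sigma|$, and $\kappa_C>1$ when $|C|\ge2$. So this group
equals $G$ if and only if all clusters are single factors, and $\epsilon_F=0$
and $\Sigma_F=\{1\}$ for all $F\ne\emptyset$.

If $\{j\}$ is a cluster and $\epsilon_{\{j\}}=0$, then $U_j$ is spanned by
singletons. Conversely, suppose that all $U_j$ are spanned by singletons. Then
$\preceq$ coincides with $\le$, the clusters are single factors, and all
$\epsilon_F$ vanish. Also $\Sigma_F$ consists of the $\sigma$ which move only
factors lying strictly below every $j\in F$. This proves (2), and (1) follows.
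The last assertion is immediate from Definition~\ref{def:U}.
\end{proof}

If the numbers $|\cI_D|$, $D\in\facet(\Delta)$, are distinct, then every
$\sigma\in\Sigma$ fixes every facet and is trivial. Both assumptions of
\cite[Theorem 1]{SAT} are preserved when pseudofactors are merged, so that
theorem is a special case of (1).

Next we treat the models of orthogonal arrays. For equal numbers of levels this
answers the question studied in \cite{AB,GBR}, for every strength. We allow
mixed levels as well.

\begin{corollary}\label{cor:oa}
Let the facets be all $t$-element subsets of $[m]$, where $1\le t\le m-1$. Let
$b$ be the number of binary factors and put $q=|\cI|/2^b$. Then
\[
 [G:H]=\begin{cases}
 \big((2^{b-1})!\big)^{2q}\big/\big(2^{b-1}\,b!\big)
   &\text{if }t=m-1\text{ and }b\ge2,\\
 m+1&\text{if }t\le m-2,\ t\text{ is even and }b=m,\\
 2^{q-1}&\text{if }t\le m-2,\ t\text{ is even and }b=m-1,\\
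 1&\text{otherwise.}
 \end{cases}
\]
In the second case $G\cong\F_2^m\rtimes\Sym(m+1)$.
\end{corollary}

\begin{proof}
The model is reduced. Let $B$ be the set of binary factors. By
Theorem~\ref{thm:order},
\[
 [G:H]=\prod_{F\ne\emptyset}|H_F|^{\nu_F}\prod_C\kappa_C^{\,|\cI_{A(C)}|},
\]
which is $1$ if $U_j=\{\emptyset,\{j\}\}$ for all $j$.

Let $t=m-1$. Then $U_j$ is spanned by $\{j\}$ and the even subsets of
$B\setminus\{j\}$, so we may assume $b\ge2$. If $F$ meets $B$, then $H_F$ is
trivial. If $F\ne\emptyset$ is disjoint from $B$, then $Z_F$ consists of the even
subsets of $B$ and $|H_F|=2^{b-1}b!$. The numbers $\nu_F$ for these $F$ sum to
$q-1$. If $b=2$, all clusters are single factors. If $b\ge3$, then $B$ is the
only larger cluster, it has type (II), and $A(B)=[m]\setminus B$. In both cases
we obtain the stated index.

Let $t\le m-2$. A nonempty proper subset of $[m]\setminus\{j\}$ meets some
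$t$-element subset of $[m]\setminus\{j\}$ in an odd set. So
$U_j=\{\emptyset,\{j\}\}$, unless $t$ is even and $[m]\setminus\{j\}\subset B$,
in which case $U_j$ is spanned by $\{j\}$ and $[m]$. Let $t$ be even, so that
$m\ge4$. If $b=m$, then $[m]$ is a cluster of type (III) and
$G=\Lambda_{[m]}$. If $b=m-1$ and $j$ is the non-binary factor, then the only
nontrivial term is $|H_{\{j\}}|=2$, with exponent $q-1$.
\end{proof}

We close the section with four examples.

\begin{example}\label{ex:ci}
Let $\facet(\Delta)=\{\{1,3\},\{2,3\}\}$ and $I_1=I_2$. Every $U_j$ is spanned by
singletons, and the factors $1$ and $2$ lie below the factor $3$. The group
$\Sigma_F$ has order two for $F\subset\{3\}$ and is trivial otherwise. So
$[G:W]=2^{I_3}$, whereas $W$ and $\Sigma$ generate a group of order $2|W|$. Thus
no lower bound on the numbers of levels can serve as the regularity condition
in the conjecture of \cite{SAT}.
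\end{example}

\begin{example}
Let $\facet(\Delta)=\{\{1,2\},\{1,3\},\{2,3,4\}\}$, with numbers of levels
$(2,2,3,3)$. The marginal tables have the distinct sizes $4$, $6$ and $18$, and
$\Sigma$ is trivial. However $\{1,2\}\in U_3$, so the first two factors may be
flipped together at any single level of the third. We have
$\epsilon_{\{3\}}=1$, and \eqref{eq:order} gives $[G:W]=4$. So the conclusion of
\cite[Theorem 1]{SAT} can fail as soon as two factors are binary.
\end{example}

\begin{example}
Take five binary factors. Let the facets be $\{1,2,3\}$, $\{4,5\}$, and the six
sets formed by two elements of $\{1,2,3\}$ and one of $\{4,5\}$. Then $U_1$ is
spanned by $\{1\}$, $\{2,3\}$ and $\{2,4,5\}$, and $U_4$ is spanned by $\{4\}$.
So $C=\{1,2,3\}$ is a cluster of type (I) with $c=\{4,5\}$, and
$|G|=2^5\cdot12\cdot840=8\cdot8!$. Every permutation of the eight elements of
$\cI_C$ is induced by a symmetry, although $C$ is not a pseudofactor.
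\end{example}

\begin{example}[Sudoku]
The sudoku model of \cite{SAT} has the facets $\{1,2,5\}$, $\{3,4,5\}$,
$\{1,3,5\}$ and $\{1,2,3,4\}$, with numbers of levels $(3,3,3,3,9)$. The only
nontrivial element of $\Sigma$ is $(1\,3)(2\,4)$, the transposition of the grid.
It moves the factor $1$, which lies below no other factor. By
Corollary~\ref{cor:conjecture}(2), the symmetries exhibited in \cite{SAT}
generate the whole group of invariance, and $|G|=2\cdot6^8\cdot9!$.
\end{example}

\section{Discussions}
\label{sec:discussions}

The subspaces $U_j$ are defined by linear equations over $\F_2$ that can be read
off from the facets. Hence the clusters, their types and each $Z_F$ can be found
without listing the cells. The only search that remains is for the groups
$\Sigma_F$, which act on the $m$ factors.

Markov chains built from invariant Markov bases need uniformly random elements
of the group \cite{AT-invariant,SAT}. Theorem~\ref{thm:order} provides them for
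every hierarchical model. One chooses an element of each set $H_F[a]$ and
$R_C[a]$, uniformly and independently, and multiplies them in the order given by
\eqref{eq:recursion}.

Our results can also be read geometrically. If every factor lies in a facet,
then the columns of $A_\Delta$ are the distinct vertices of the marginal
polytope, and $\ker A_\Delta$ is their space of affine dependencies. So $G$ is the
affine symmetry group of this polytope, and Theorem~\ref{thm:iso} classifies
marginal polytopes up to affine isomorphism. We do not know whether the face
lattice of a marginal polytope can have further automorphisms.

\end{document}
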